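# Exact loss rate of a PT-symmetric interacting gas in an optical lattice with one-body dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time loss rate of an interacting lattice gas with periodic one-body loss, in the thermodynamic limit and at any interaction strength. For thermal initial states of bosons, fermions or hard-core bosons, we prove that it equals the smallest decay rate of the $k$-atom non-Hermitian Hamiltonians, of which finitely many compete. In a parity-time (PT) symmetric lattice, the loss rate detects exactly the one-atom PT transition for every interaction if the loss contrast is at most $1/2$. This value is optimal.

## I. Introduction

Atom loss has become an adjustable ingredient of experiments on quantum gases [1,2]. Between loss events a gas evolves under a non-Hermitian Hamiltonian, whose spectrum can behave in ways that have no Hermitian counterpart [3]. A measurement of the atom number, however, averages over all loss events. Which part of the non-Hermitian spectrum survives this average is a basic question for such experiments.

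The question is particularly sharp for PT-symmetric systems, whose spectra pass from real to complex at a threshold [4]. Their passive versions, which use loss alone, have been realized in optics [5] and in a noninteracting Fermi gas [6]. Following a proposal for many-body systems [7], Takasu *et al.* [8] built a PT-symmetric dissipative lattice for ytterbium atoms. They introduced the time-averaged loss rate as an order parameter, and argued that it measures the largest imaginary part of the spectrum. Their argument sets the interaction to zero, which reduces the dynamics to that of one atom.

For interacting atoms, the closest results concern finite systems. The Liouvillian of a system without gain is triangular in the atom number, so its eigenvalues follow from the non-Hermitian Hamiltonian [9]. This yields Liouvillian gaps of lossy Hubbard models [10,11]. Pan *et al.* [12] found that interactions can break PT symmetry through bound pairs, and studied the dynamics conditioned on no loss. Non-Hermitian dynamics at fixed atom number has also been used to study two-body loss [13] and loss rates near exceptional points [14]. These results do not fix the decay at finite density, because expansion coefficients can grow with the volume and the gap can then fail to give the relaxation time [15,16]. Rapid-mixing criteria [17] control large systems, but they give bounds on the rate and not its value.

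Here we find the exact rate at finite density, for arbitrary finite-range density interactions and in any dimension. This gives the order parameter of Ref. [8] for interacting lattice gases, including the cases where its one-atom form fails. Section II introduces the model and states the results, Sec. III proves the main theorem, and Sec. IV discusses its scope. Appendix A treats thermal states. Appendix B shows that the continuum potential of Ref. [8] has complex eigenvalues below the threshold reported there.

## II. Theoretical framework

### A. Model

We set $\hbar=1$. Let $a_x$, $x\in\mathbb Z^D$, annihilate a boson, a fermion or a hard-core boson. Write $n_x=a_x^\dagger a_x$ and $\hat N=\sum_xn_x$. Spin components count as further sites of the unit cell. The master equation is

$$\dot\rho=\mathcal L\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\sum_x\gamma_xa_x\rho a_x^\dagger,\qquad H_{\rm eff}=H-\frac i2\sum_x\gamma_xn_x,\tag{1}$$

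$$H=\sum_{x,y}h_{xy}a_x^\dagger a_y+\frac12\sum_{x,y}v_{xy}a_x^\dagger a_y^\dagger a_ya_x.\tag{2}$$

Here $h$ is Hermitian, $v$ is real and symmetric, and both vanish for $|x-y|>R$, where $|\cdot|$ is the $\ell^1$ distance. We take $h$, $v$ and $\gamma_x$ periodic with a common finite unit cell, and assume

$$\gamma_{\min}\equiv\min_x\gamma_x>0 .$$

The sign and size of $v$ are arbitrary. This class contains the Hubbard models. It also contains the interacting model of Ref. [8], discretized on any periodic mesh that avoids the nodes of the resonant light.

The gas initially occupies a cube $Q$ of side $\ell$, in a grand-canonical state $\rho_\ell\propto e^{-\beta K}$ with $0<\beta<\infty$. The operator $K$ is the restriction to $Q$ of any Hamiltonian of the form (2), with the chemical potential included in its one-body part. It need not equal $H$. For bosons without a hard core we require $K$ to be stable in one of two ways: either its interaction obeys $v_{xy}\ge0$ and $v_{xx}>0$, or it has no interaction and its one-body part is bounded below by a positive constant.

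For $\mathbf x=(x_1,\dots,x_k)$ put $a_{\mathbf x}=a_{x_k}\cdots a_{x_1}$ and define

$$F_k(\mathbf x,\mathbf y;t)={\rm Tr}[a_{\mathbf x}\rho(t)a_{\mathbf y}^\dagger],\qquad g_k(\mathbf x;t)=F_k(\mathbf x,\mathbf x;t),\qquad G_k(t)=\sup_{\mathbf x}g_k(\mathbf x;t).$$

The function $g_k$ is the $k$-atom coincidence count. The kernel $F_k$ is positive semidefinite, so $|F_k|\le G_k$.

We call a family of states *regular* if each $G_k$ is bounded over the family. Equivalently, each moment $\langle n_x^j\rangle$ is bounded uniformly in $x$ and in the state. The states $\rho_\ell$ form a regular family (Appendix A.1).

All states below commute with $\hat N$ and have finite moments of $\hat N$. Since $\mathcal L$ is bounded at bounded atom number, every identity can be derived at fixed initial atom number and then summed. Constants $C$ may depend on the model, on orders such as $k$, on $\epsilon$ and on the regularity bounds. They never depend on time, positions or $\ell$.

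### B. Relating the few-body spectra to loss dynamics

With $N(t)=\langle\hat N\rangle_t$, the time-averaged loss rate is

$$\overline L(T)=-\frac1T\int_0^T\frac{\dot N(t)}{N(t)}\,dt=-\frac1T\ln\frac{N(T)}{N(0)} .$$

Let $H_k$ be the restriction of $H_{\rm eff}$ to $k$ atoms on the infinite lattice. It is a bounded operator. Define

$$\lambda_k=-2\max\{{\rm Im}\,E:E\in{\rm spec}\,H_k\},\qquad\Lambda_m=\min_{k\ge m}\lambda_k.\tag{3}$$

The squared norm of a $k$-atom state decays at least at the rate $k\gamma_{\min}$. Hence $\lambda_k\ge k\gamma_{\min}$, and only finitely many $k$ compete in the minimum.

**Theorem.** *Let the initial state be $\rho_\ell$. For every $m\ge1$ and $\epsilon>0$ there is a time $T_0$ such that, for each $T\ge T_0$ and all sufficiently large $\ell$,*

$$\left|\overline L(T)-\Lambda_1\right|\le\epsilon,\qquad\left|\frac1T\ln G_m(T)+\Lambda_m\right|\le\epsilon.\tag{4}$$

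*For any regular family of initial states, thermal or not, and all $t\ge0$,*

$$G_m(t)\le Ce^{-(\Lambda_m-\epsilon)t}.\tag{5}$$

The time $T_0$ does not depend on $\ell$. Equation (4) therefore describes a gas that still contains an extensive number of atoms, with all quantum jumps included. Its exponent does not depend on the initial temperature or density.

### C. Order parameter of the PT transition

Suppose that a reflection of the sites, combined with complex conjugation, leaves $H$ invariant and sends $\gamma_x$ to $2\gamma_0-\gamma_x$. The spectrum of $H_k+ik\gamma_0/2$ is then symmetric about the real axis. Consequently

$$\Gamma_k\equiv k\gamma_0-\lambda_k\ge0,$$

and $\Gamma_k=0$ exactly when that spectrum is real. The order parameter of Ref. [8] is the limit of $\gamma_0-\overline L(T)$. By the theorem it equals

$$\boxed{\ \mathcal O=\max_{k\ge1}\,[\,\Gamma_k-(k-1)\gamma_0\,]\ }\tag{6}$$

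Define the loss contrast $c=1-\gamma_{\min}/\gamma_0$. Since $\lambda_1\le\gamma_0$, only $k\le1/(1-c)$ can contribute to Eq. (6).

**Corollary.**

1. *If $c\le1/2$, then $\mathcal O=\Gamma_1$ for every interaction. More generally, if $c\le1/(m+1)$, then $G_m$ decays at the rate $m\gamma_0-\Gamma_m$.*
2. *For any $c<1$, one has $\mathcal O=\Gamma_1$ when $v$ is sufficiently weak. This holds for bosons, for fermions, and for hard-core bosons on a chain with nearest-neighbor hopping.*
3. *For bosons without a hard core and $v_{xy}=u\delta_{xy}$,*

$$\lim_{|u|\to\infty}\Gamma_2=2c\gamma_0,\qquad\lim_{|u|\to\infty}\mathcal O=\max\{\Gamma_1,(2c-1)\gamma_0\}.\tag{7}$$

*Proof.* (1) For $k>m$ we have $\lambda_k\ge(m+1)(1-c)\gamma_0\ge m\gamma_0\ge\lambda_m$.

(2) At $v=0$, $e^{-iH_kt}$ is a restriction of $(e^{-iH_1t})^{\otimes k}$. For the hard-core chain this holds after the Jordan–Wigner transformation. Thus $\lambda_k\ge k\lambda_1>\lambda_1$ for $k\ge2$. The spectrum of a bounded operator is upper semicontinuous under norm perturbations [18]. The finitely many relevant inequalities $\lambda_k>\lambda_1$ therefore persist at small $v$.

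(3) Write $H_2=\Delta+\mathcal T$, where $\Delta$ is diagonal in the Fock basis and $\mathcal T$ is the hopping between distinct sites. By periodicity $\Delta$ has finitely many eigenvalues. A pair on a least lossy site $x$ has the eigenvalue $E_*=u+2h_{xx}-i\gamma_{\min}$.

Fix a small $\eta>0$. On the circle $|E-E_*|=\eta$, the resolvent $\mathcal R=(E-\Delta)^{-1}$ is bounded by $1/\eta$ on doubly occupied states and is $O(1/|u|)$ on the others. The operator $\mathcal T$ has no elements between doubly occupied states. Hence $\|(\mathcal R\mathcal T)^2\|=O(1/|u|)$.

For large $|u|$, the circle thus avoids the spectrum of $\Delta+\theta\mathcal T$ for all $0\le\theta\le1$. The associated Riesz projection is norm continuous in $\theta$ and nonzero at $\theta=0$, so it is nonzero at $\theta=1$. This gives $2\gamma_{\min}\le\lambda_2\le2\gamma_{\min}+2\eta$. Together with $\lambda_k\ge3\gamma_{\min}$ for $k\ge3$, it proves Eq. (7). ∎

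As an example, take a chain with alternating hoppings $J_1>J_2>0$ and $\gamma_x=\gamma_0[1+(-1)^xc]$. Its one-atom bands are

$$E_\pm(q)=-\frac{i\gamma_0}2\pm\sqrt{|J_1+J_2e^{iq}|^2-c^2\gamma_0^2/4}.$$

For $c\le1/2$ and every interaction that respects the symmetry, we obtain the closed form

$$\mathcal O={\rm Re}\sqrt{c^2\gamma_0^2-4(J_1-J_2)^2}.\tag{8}$$

The threshold, the square-root onset and its amplitude are all unaffected by interactions.

Now choose $c\gamma_0<2(J_1-J_2)$, so that $\Gamma_1=0$, and let $|u|$ be large. If $0<c\le1/2$, the two-atom spectrum breaks PT symmetry and yet $\mathcal O=0$. If $c>1/2$, then $\mathcal O>0$ although the one-atom spectrum is unbroken. The contrast $1/2$ in the corollary is therefore optimal.

## III. Derivation of the loss rate

Loss makes high-order correlations decay quickly, which closes the hierarchy of correlation functions and gives the upper bound. For the lower bound, we isolate a component of the thermal state in which $k$ atoms start in empty surroundings. They then evolve on their own until the rest of the gas is too dilute to disturb them.

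### A. Dilution and localization

The first estimate uses weighted atom numbers, in the spirit of propagation bounds for Bose–Hubbard models [19].

**Lemma 1.** *Let $\nu=\sup_x\sum_y|h_{xy}|e^{|x-y|}$ and $0<\mu\le1$. Then*

$$g_k(\mathbf z;t)\le e^{k(\nu\mu-\gamma_{\min})t}\sum_{\mathbf x}e^{-\mu|\mathbf x-\mathbf z|}g_k(\mathbf x;0).\tag{9}$$

*This also holds without periodicity and without loss.*

*Proof.* Put $w(\mathbf x)=e^{-\mu|\mathbf x-\mathbf z|}$ and $A=\sum_{\mathbf x}w(\mathbf x)a_{\mathbf x}^\dagger a_{\mathbf x}$. This operator is diagonal in the Fock basis, where it sums $w$ over ordered $k$-tuples of distinct atoms. It commutes with the interaction.

For all three statistics, the loss terms act in the Heisenberg picture as

$$a_{\mathbf y}^\dagger a_{\mathbf x}\mapsto-\frac12\sum_{j=1}^k(\gamma_{x_j}+\gamma_{y_j})\,a_{\mathbf y}^\dagger a_{\mathbf x}.\tag{10}$$

They contribute at most $-k\gamma_{\min}\langle A\rangle$ to $d\langle A\rangle/dt$.

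A hop from $y$ to $x$ changes only the tuples that contain the moving atom, so

$$[A,a_x^\dagger a_y]=\sum_{j=1}^k\sum_{\mathbf x'}\,[w(\mathbf x',x)-w(\mathbf x',y)]\;a_x^\dagger a_{\mathbf x'}^\dagger a_{\mathbf x'}a_y .$$

Here $\mathbf x'$ has $k-1$ entries, and $x$ or $y$ is inserted at position $j$. The expectation of the last operator has modulus at most $[g_k(\mathbf x',x)+g_k(\mathbf x',y)]/2$. The two weights differ by at most $\mu e^{|x-y|}$ times the smaller one. Hopping therefore contributes at most $k\nu\mu\langle A\rangle$. Integrating and using $g_k(\mathbf z)\le\langle A\rangle$ gives Eq. (9). ∎

We now fix $\mu$ with $\nu\mu\le\kappa\equiv\gamma_{\min}/2$. Equation (9) gives

$$G_k(t')\le Ce^{-k\kappa(t'-t)}G_k(t)\qquad(t'\ge t).\tag{11}$$

In particular, regularity is preserved uniformly in time.

Regard $k$-atom states as a subspace of $\ell^2(\mathbb Z^{Dk})$. Let $S_k(\mathbf z,\mathbf x;t)$ be the kernel of $e^{-iH_kt}$, extended by zero on the orthogonal complement. Let $\Sigma_k(t)$ be the supremum of all row and column sums of $|S_k|$. It is continuous in $t$, because $H_k$ has bounded row and column sums.

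For the normalized Fock state $|\mathbf x\rangle\propto a_{\mathbf x}^\dagger|0\rangle$, only the evolution without jumps contributes to $F_k$. Thus

$$F_k^{\mathbf x}(\mathbf z,\mathbf z';t)=\alpha_{\mathbf x}\,S_k(\mathbf z,\mathbf x;t)\,S_k(\mathbf z',\mathbf x;t)^*,\tag{12}$$

where $\alpha_{\mathbf x}\ge1$ because $F_k^{\mathbf x}(0)$ has trace $k!$.

**Lemma 2.** *For every $\epsilon>0$,*

$$e^{-\lambda_kt}\le\Sigma_k(t)^2\le Ce^{-(\lambda_k-\epsilon)t},\qquad\Sigma_k(t)\le C(1+t)^{Dk}\sup_{\mathbf z,\mathbf x}|S_k(\mathbf z,\mathbf x;t)|.\tag{13}$$

*Proof.* The spectral radius of $S_k(t)$ is $e^{-\lambda_kt/2}$. The spectral radius formula gives $e^{-\lambda_kt}\le\|S_k(t)\|^2\le Ce^{-(\lambda_k-\epsilon/2)t}$. The Schur test gives $\|S_k\|\le\Sigma_k$.

By Eqs. (9) and (12), $|S_k(\mathbf z,\mathbf x;t)|^2\le C\sum_\pi e^{-\mu|\mathbf z-\pi\mathbf x|}$, where $\pi$ runs over permutations. Choose a sufficiently large constant $C'$. In any row or column, the entries with $\min_\pi|\mathbf z-\pi\mathbf x|>C'(1+t)$ then sum to at most $\frac12e^{-\lambda_kt/2}\le\frac12\Sigma_k$. At most $C(1+t)^{Dk}$ entries remain. This proves the last inequality of Eq. (13). The upper bound on $\Sigma_k^2$ follows because $\sup|S_k|\le\|S_k\|$. ∎

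### B. Upper bound

We use the dissipative form of the BBGKY hierarchy [20].

**Lemma 3.** *For $0\le s\le t$,*

$$\sup\left|F_k(t)-S_k(t-s)F_k(s)S_k(t-s)^\dagger\right|\le C\int_s^t\Sigma_k(t-\tau)^2\,G_{k+1}(\tau)\,d\tau,\tag{14}$$

*where the supremum runs over matrix elements.*

*Proof.* Bring $[a_{\mathbf x},H]$ to normal order. The interaction gives

$$\Big(\sum_{i<j}v_{x_ix_j}+\sum_{j,z}v_{x_jz}n_z\Big)a_{\mathbf x}.$$

Hopping replaces one annihilator by another, with an additional factor $1-2n_{x_j}$ for hard-core bosons.

There are thus two kinds of terms. Those made of $k$ annihilators are fixed by their matrix elements between $k$-atom states and the vacuum, so their coefficients form the $k$-atom Hamiltonian. The others contain one creator and $k+1$ annihilators, and the moduli of their coefficients sum to at most $C$. After multiplication by $a_{\mathbf y}^\dagger$, their expectations are elements of $F_{k+1}$.

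Adding the adjoint contribution and Eq. (10), we find

$$\dot F_k=-i(H_kF_k-F_kH_k^\dagger)+\mathcal E_k,\qquad\sup|\mathcal E_k|\le CG_{k+1}.$$

Duhamel's formula gives Eq. (14). ∎

To prove Eq. (5), choose $k_0>m$ with $k_0\kappa\ge\Lambda_m$. By Eq. (11), the bound $G_k(t)\le Ce^{-(\Lambda_m-\epsilon)t}$ holds for $k=k_0$. Suppose that it holds for $k+1$, where $k\ge m$. Since $\lambda_k\ge\Lambda_m$, Eqs. (13) and (14) give

$$G_k(t)\le Ce^{-(\Lambda_m-\epsilon/2)t}+C\int_0^te^{-(\Lambda_m-\epsilon/2)(t-\tau)}e^{-(\Lambda_m-\epsilon)\tau}d\tau\le Ce^{-(\Lambda_m-\epsilon)t}.$$

Descending to $k=m$ proves Eq. (5).

### C. Lower bound

Put $\lambda=\Lambda_m$, and let $k\ge m$ be the largest index with $\lambda_k=\lambda$. Then $3\delta\equiv\Lambda_{k+1}-\lambda>0$. By Eq. (5), every regular family obeys

$$G_{k+1}(\tau)\le Ce^{-(\lambda+2\delta)\tau}.\tag{15}$$

In this subsection we drop the index $k$ from $F$, $S$ and $\Sigma$.

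*Choice of the time.* Given $\epsilon>0$ and a large $T$, let $t$ maximize $\Phi(\tau)=e^{(\lambda+\delta)\tau}\Sigma(\tau)^2$ on $[0,(1+\epsilon)T]$. Lemma 2 gives $e^{\delta\tau}\le\Phi(\tau)\le Ce^{\delta(1+\epsilon/2)\tau}$. Hence $T\le t\le(1+\epsilon)T$ for large $T$. Maximality means that

$$\Sigma(t-\tau)^2\le e^{(\lambda+\delta)\tau}\,\Sigma(t)^2\qquad(0\le\tau\le t).\tag{16}$$

By Lemma 2 we can also choose configurations $\mathbf z$ and $\mathbf x$ with

$$|S(\mathbf z,\mathbf x;t)|^2\ge t^{-p}\,\Sigma(t)^2,\qquad p=2Dk+1.\tag{17}$$

*Choice of the state.* Set

$$s=\frac{p+1}{\delta}\ln t,\qquad r=(\ln t)^2 .$$

Let $I$ and $B$ be the sets of sites within distance $r$ and $2r$, respectively, of $\{x_1,\dots,x_k\}$. For large $\ell$, a common translation of $\mathbf x$ and $\mathbf z$ by lattice periods ensures $B\subset Q$. Define

$$\sigma=|\mathbf x\rangle\langle\mathbf x|_B\otimes{\rm Tr}_B\,\rho_\ell .$$

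For fermions we order the sites of $B$ first. The states $\sigma$ form a regular family. We write $O(t^{-\infty})$ for a quantity bounded by $C_nt^{-n}$ for every $n$, uniformly in $\mathbf x$ and $\ell$.

**Lemma 4.** *For large $t$ there is a regular family of states $\sigma'$ such that*

$$\rho_\ell\ge e^{-C\sqrt t}\,\sigma',\qquad\|\sigma'-\sigma\|_1=O(t^{-\infty}).\tag{18}$$

The proof is in Appendix A.2.

*Evolution up to time $s$.* Let $H_\partial$ be the sum of the $O(r^D)$ terms of $H$ that connect $I$ with its complement. Let $\sigma_{\rm cut}(\tau)$ be the evolution of $\sigma$ with $H_\partial$ removed.

A site $y_1$ appearing in $H_\partial$ is at distance at least $r-R$ from every initially occupied site. Lemma 1, applied to the cut evolution, gives $g_j(y_1,\dots,y_j;\tau)\le Ce^{-\mu r/2}$. For each term $b$ of $H_\partial$, the expectation $\langle b^\dagger b\rangle$ is a finite linear combination of such $g_j$ with $1\le j\le4$. In the Hilbert–Schmidt norm, therefore,

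$$\|H_\partial\,\sigma_{\rm cut}(\tau)^{1/2}\|_2\le Cr^De^{-\mu r/4}.$$

Since $e^{\tau\mathcal L}$ contracts the trace norm, Duhamel's formula yields

$$\|\sigma'(s)-\sigma_{\rm cut}(s)\|_1\le\|\sigma'-\sigma\|_1+\int_0^s\|[H_\partial,\sigma_{\rm cut}(\tau)]\|_1\,d\tau=O(t^{-\infty}).$$

For a Hermitian $X$, the Cauchy–Schwarz inequality in its eigenbasis gives

$$|{\rm Tr}\,X(\rho_1-\rho_2)|^2\le{\rm Tr}[X^2(\rho_1+\rho_2)]\;\|\rho_1-\rho_2\|_1 .$$

Apply this to the real and imaginary parts of $a_{\mathbf y'}^\dagger a_{\mathbf y}$. Their second moments are bounded by regularity, so

$$\sup|F^{\sigma'}(s)-F^{\rm cut}(s)|=O(t^{-\infty}).\tag{19}$$

Both $\sigma$ and the cut generator are invariant under phase rotations inside $I$. Hence $F^{\rm cut}(\mathbf y,\mathbf y')$ vanishes unless $\mathbf y$ and $\mathbf y'$ have equally many entries in $I$. This positive kernel is thus block diagonal. If $F^I$ denotes the block with all entries in $I$, then

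$$F^{\rm cut}(s)\ge F^I(s)\tag{20}$$

as quadratic forms.

Under the cut evolution, number-conserving observables in $I$ evolve autonomously. The block $F^I$ is therefore unchanged if the exterior of $B$ is initially empty. In that case the initial state is $|\mathbf x\rangle$ and $F^{\rm cut}=F^I$. The argument leading to Eq. (19) then gives

$$\sup|F^I(s)-F^{\mathbf x}(s)|=O(t^{-\infty}).\tag{21}$$

*Evolution from $s$ to $t$.* Apply Eq. (14) to $\sigma'$ and take the element $(\mathbf z,\mathbf z)$. Equations (19)–(21) and (12) give

$$g_k^{\sigma'}(\mathbf z;t)\ge|S(\mathbf z,\mathbf x;t)|^2-\Sigma(t-s)^2\,O(t^{-\infty})-C\int_s^t\Sigma(t-\tau)^2\,G_{k+1}^{\sigma'}(\tau)\,d\tau .$$

By Eq. (16), the second term is $\Sigma(t)^2O(t^{-\infty})$, since $e^{(\lambda+\delta)s}$ is a fixed power of $t$. By Eqs. (15) and (16), the third is at most $C\Sigma(t)^2e^{-\delta s}=C\Sigma(t)^2t^{-p-1}$. Both are small compared with Eq. (17). Thus $g_k^{\sigma'}(\mathbf z;t)\ge\frac12t^{-p}e^{-\lambda t}$ for large $t$.

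The evolution preserves the operator inequality in Eq. (18). For the thermal state we conclude that

$$g_k(\mathbf z;t)\ge e^{-\lambda t-C\sqrt t}.\tag{22}$$

### D. Atom number and coincidence counts

Let $\mathbf z'=(z_1,\dots,z_m)$. The operators $X=a_{\mathbf z}^\dagger a_{\mathbf z}$ and $Y=a_{\mathbf z'}^\dagger a_{\mathbf z'}$ commute and take nonnegative integer values, and $X=0$ whenever $Y=0$. Hölder's inequality and regularity give

$$\langle X\rangle\le\langle X^n\rangle^{1/n}\langle Y\rangle^{1-1/n}\le C_n\langle Y\rangle^{1-1/n}.$$

With $n$ large, Eq. (22) implies $g_m(\mathbf z';t)\ge e^{-(\Lambda_m+\epsilon)t}$ for large $T$. Equation (11) then gives

$$G_m(T)\ge C^{-1}e^{-(\Lambda_m+\epsilon)(1+\epsilon)T}.\tag{23}$$

For $m=1$, the bound on $g_1$ holds for every period translation that keeps $B$ inside $Q$. For large $\ell$ there are at least $\ell^D/C$ of these. Since $N$ is nonincreasing,

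$$N(T)\ge N(t)\ge C^{-1}\ell^De^{-(\Lambda_1+\epsilon)(1+\epsilon)T}.\tag{24}$$

In the other direction, Lemma 1 gives $\langle n_x\rangle_T\le Ce^{-\mu\,{\rm dist}(x,Q)/2}$. Raise this bound to a power $\epsilon<1$, multiply by $G_1(T)^{1-\epsilon}$, and sum over $x$. With Eq. (5), this yields

$$N(T)\le C\ell^De^{-(\Lambda_1-\epsilon)(1-\epsilon)T}.\tag{25}$$

Finally, $C^{-1}\ell^D\le N(0)\le C\ell^D$ for large $\ell$. The upper bound is regularity, and the lower bound is Eq. (24) at one fixed time. Since $\epsilon$ is arbitrary, Eqs. (5) and (23)–(25) prove Eq. (4). ∎

## IV. Discussion and Conclusion

We have reduced the asymptotic loss rate of an interacting gas at finite density to a finite set of few-body spectra. No integrability, weak coupling or postselection is needed. Equation (6) replaces the one-atom relation of Ref. [8]. A PT-broken $k$-atom state affects the atom number only if its gain exceeds the mean loss of the other $k-1$ atoms.

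The contrast selects what a measurement detects. Adding uniform loss lowers $c$ and leaves every $\Gamma_k$ unchanged, at the cost of faster depletion. For a standing wave with full contrast, a uniform loss equal to its mean rate gives $c=1/2$. The atom number then measures the one-atom transition at any interaction. At $c\le1/3$, pair coincidences measure $\Gamma_2$, so the interaction-induced transition of the kind found in Ref. [12] appears in the unconditioned dynamics.

The result has three limitations. First, it concerns lattice models with $\gamma_{\min}>0$. Our constants are not uniform in the mesh, and we do not prove the interacting continuum limit. Second, it determines exponents and not prefactors. The time $T_0$ can be long when the slowest states are weakly populated, as for repulsively bound pairs in a cold gas. Third, equality in Eq. (4) is proved for positive temperature. Some such condition is necessary, since an ideal gas whose slow modes are empty never populates them.

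Pure two-body loss is not covered, because isolated atoms then survive and the dilution estimate (11) fails. A corresponding few-body reduction for that case would need a different argument.

## Appendix A: Properties of the thermal states

Here $\rho=\rho_\ell$, and $h$ and $v$ denote the coefficients of $K$.

### A.1 Regularity

Regularity is immediate for fermions and hard-core bosons. For the ideal Bose gas it follows from Wick's theorem and the bounded mode occupations.

For repulsive bosons, all moments are finite in a finite cube. We use a standard energy–entropy inequality [21],

$$\beta\langle X^\dagger[X,K]\rangle\le\langle XX^\dagger\rangle-\langle X^\dagger X\rangle,\tag{A1}$$

which follows from $y\le e^y-1$ in the eigenbasis of $K$. Take $X=a_x^j$, for which

$$[a_x^j,K]=j\sum_yh_{xy}a_x^{j-1}a_y+\Big[\binom j2v_{xx}+j\sum_yv_{xy}n_y\Big]a_x^j .$$

Let $M_j=\max_x\langle(n_x+1)^j\rangle$. Hölder's inequality gives $G_j\le M_j$, so the hopping contribution to Eq. (A1) is at least $-CM_j$. The interaction contributions are nonnegative, and the right side is at most $j!M_j$. Keeping the term $y=x$ in the last sum, we find

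$$v_{xx}\langle n_x(n_x-1)\cdots(n_x-j)\rangle\le CM_j .$$

Hence $M_{j+1}\le C_jM_j$ for $j\ge1$. Since $M_1^2\le M_2\le C_1M_1$, all $M_j$ are bounded independently of $\ell$.

### A.2 Proof of Lemma 4

We modify the state in $B$ and then filter the modification in energy, a device familiar from locality estimates [22].

Let $W$ be the isometry that moves the content of $B$ to an auxiliary copy of its Fock space and puts $|\mathbf x\rangle$ in $B$. Then ${\rm Tr}_{\rm aux}W\rho W^\dagger=\sigma$. We let $K$ act trivially on the auxiliary space.

Set $\Omega=\sqrt t$, and let $P$ project onto auxiliary states with at most $\Omega$ atoms. Fix a smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Write $\chi(y)=\int f(\tau)e^{i\tau y}d\tau$, where $f$ decays faster than any power. Define

$$\widetilde W=P\int f(\tau)\,e^{iK\tau/\Omega}We^{-iK\tau/\Omega}\,d\tau,\qquad\tilde\sigma={\rm Tr}_{\rm aux}\widetilde W\rho\widetilde W^\dagger,\qquad\sigma'=\frac{\tilde\sigma}{{\rm Tr}\,\tilde\sigma}.$$

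The integral multiplies a matrix element of $W$ from energy $E$ to $E'$ by $\chi((E'-E)/\Omega)$. The operator $\widetilde W$ raises the combined atom number by exactly $k$, so $\sigma'$ commutes with $\hat N$.

*Closeness.* Markov's inequality and $|1-\chi(y)|\le|2y|^n$ give

$$\|(\widetilde W-W)\rho^{1/2}\|_2\le\Omega^{-n}\langle\hat N_B^{2n}\rangle^{1/2}+(2/\Omega)^n\,\|{\rm ad}_K^n(W)\rho^{1/2}\|_2,\tag{A2}$$

where $\hat N_B$ counts atoms in $B$ and ${\rm ad}_K=[K,\cdot\,]$.

A local term of $K$ contributes to the nested commutator only if it touches $B$ or an earlier term. Thus ${\rm ad}_K^n(W)$ is a sum of at most $C_n|B|^n$ products, each containing $W$ and $n$ local terms.

In one such product, let $Z$ be the union of the supports of the local terms, so that $|Z|\le2n$. Each local term commutes with $\hat N_Z$ and has norm at most $C(\hat N_Z+1)^2$ on its eigenspaces. The isometry $W$ raises $\hat N_Z$ by at most $k$. The product therefore contributes at most $C_n\langle(\hat N_Z+k+1)^{4n}\rangle^{1/2}\le C_n$.

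It follows that Eq. (A2) is bounded by $C_n(|B|/\Omega)^n$. Since $|B|\le C(\ln t)^{2D}$ and $n$ is arbitrary, $\|\tilde\sigma-\sigma\|_1=O(t^{-\infty})$. In particular ${\rm Tr}\,\tilde\sigma=1+O(t^{-\infty})$, and the same estimate holds for $\sigma'$.

*Domination.* Put $U=e^{\beta K/2}\widetilde We^{-\beta K/2}$, so that $\widetilde W\rho^{1/2}=\rho^{1/2}U$. The operator $U$ has the form of $\widetilde W$, with $\chi(y)$ replaced by $e^{\beta\Omega y/2}\chi(y)$. This function is supported in $[-1,1]$, and it and its second derivative are bounded by $Ce^{\beta\Omega}$. Its Fourier transform has $L^1$ norm at most $Ce^{\beta\Omega}$, and so $\|U\|\le Ce^{\beta\Omega}$. Therefore

$$\tilde\sigma=\rho^{1/2}\,{\rm Tr}_{\rm aux}(UU^\dagger)\,\rho^{1/2}\le({\rm rank}\,P)\,\|U\|^2\rho\le e^{C\sqrt t}\rho,$$

where we used ${\rm rank}\,P\le(\Omega+1)^{|B|}\le e^\Omega$ for large $t$.

*Regularity.* For $\mathbf y$ with $j$ entries, $[K,\rho]=0$ implies

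$$g_j^{\tilde\sigma}(\mathbf y)^{1/2}=\|a_{\mathbf y}\widetilde W\rho^{1/2}\|_2\le\int|f(\tau)|\,\|a_{\mathbf y}e^{iK\tau/\Omega}W\rho^{1/2}\|_2\,d\tau .$$

The square of the last norm is $g_j(\mathbf y)$ in the state $e^{iK\tau/\Omega}\sigma e^{-iK\tau/\Omega}$. Apply Lemma 1 to the Hamiltonian $\pm K$ without loss, with $\mu=1/(1+|\tau|)$. It bounds this quantity by $C(1+|\tau|)^{Dj}$. The integral is therefore bounded uniformly in $t$, $\mathbf x$, $\mathbf y$ and $\ell$. ∎

## Appendix B: Complex eigenvalues of the superlattice potential

The one-atom rate $\Gamma_1$ is a maximum over all bands. This matters for the continuum potential of Ref. [8]. At the depth $V_0=4E_r$ used in its numerical example, and in recoil units, the one-atom operator without the uniform loss is

$$\mathsf h=-\partial_x^2+2\cos2x-2i\gamma\sin4x .$$

Reference [8] reports a real spectrum for $\gamma$ below about $0.25$, where the second and third bands meet. We show that *$\mathsf h$ has nonreal spectrum for every $0.1\le\gamma\le0.25$*. This range includes the value $\gamma=0.2$ used there to illustrate the unbroken phase. We use the two-mode reduction that Djakov and Mityagin [23] applied to the asymptotically high gaps of such potentials.

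At the zone edge, take the basis $e^{iqx}$ with $q$ odd. The matrix is real, with

$$\mathsf h_{qq}=q^2,\qquad\mathsf h_{q\pm2,q}=1,\qquad\mathsf h_{q\pm4,q}=\mp\gamma .$$

It obeys $\mathsf h_{qq'}=\mathsf h_{-q',-q}$, and the eliminations below preserve this symmetry. The potential has norm less than $2.1$. By continuity from the free operator, exactly two eigenvalues lie in $|E-9|<2.1$. Suppose that one of them, $E$, is real.

Eliminate the modes $q\ge5$ and $q\le-5$. These two sets are not coupled to each other, and their resolvents have norm at most $1/(25-11.1-2.1)=1/11.8$. The first set couples only to $q=1$ and $q=3$, with norms $\gamma$ and $\sqrt{1+\gamma^2}$. The second couples likewise to $q=-1$ and $q=-3$. The resulting real $4\times4$ matrix $\mathsf h'$ satisfies

$$\xi_+\equiv\mathsf h'_{3,1}=\mathsf h'_{-1,-3},\qquad\xi_-\equiv\mathsf h'_{1,3}=\mathsf h'_{-3,-1},\qquad|\xi_\pm-1|<0.03,\qquad\omega\equiv E-\mathsf h'_{11}>5.8 .$$

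Elements between positive and negative $q$ are unchanged.

Eliminating $q=\pm1$ leaves a real $2\times2$ matrix with equal diagonal elements $\zeta$ and off-diagonal elements

$$b_\pm=\frac{\xi_\pm^2+\gamma^2\mp2\gamma\omega\,\xi_\pm}{\omega^2-1}.$$

Clearly $b_->0$. Also $2\gamma\omega\,\xi_+>1.16\,\xi_+$, whereas $\xi_+^2+\gamma^2<1.1\,\xi_+$, so $b_+<0$. The eigenvalue condition $(E-\zeta)^2=b_+b_-$ is then impossible. Both eigenvalues, which belong to the third and fourth bands, are nonreal. ∎
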